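# Making Signatures Strongly Unforgeable with Almost No Security Loss in the Quantum Random-Oracle Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transformation of Teranishi, Oyama and Ogata upgrades an existentially unforgeable signature scheme to a strongly unforgeable one by appending a single chameleon-hash opening. Eaton and Song proved it secure in the quantum random-oracle model. With $q_s$ signing queries and $q$ queries in total, their proof turns a forging probability $\varepsilon_{\rm eu}$ for the underlying scheme into a term of order $q_sq\sqrt{\varepsilon_{\rm eu}}$. Later programming techniques reduce this loss but do not remove it.

We prove that the unmodified transformation loses almost nothing. For every $\delta\in(0,1]$, a quantum forger succeeds with probability at most $(1+\delta)(\varepsilon_{\rm eu}+\varepsilon_{\rm hash})$ plus explicit statistical terms, where $\varepsilon_{\rm hash}$ is the probability of breaking the chameleon hash. Our reductions run the forger once and never rewind it. The main tool is a lemma that charges any number of adaptive programming steps to a single weighted sum of query probabilities, with no further factor for the number of queries or steps. We also give an attack that matches its leading constant.

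## 1 Introduction

A signature scheme is *existentially unforgeable* under adaptive chosen-message attack (eu-acma) if an adversary with access to the signer cannot sign a new message. It is *strongly unforgeable* (su-acma) if the adversary cannot even find another signature on a message that was already signed. The stronger property is needed when signatures protect a larger object from modification, as in chosen-ciphertext secure encryption.

Teranishi, Oyama and Ogata [TOO06] gave a particularly economical conversion from the first notion to the second, which we call TOO. Its classical proof in the random-oracle model loses only a constant factor in success probability. Eaton and Song [ES15] showed that TOO remains secure in the quantum random-oracle model (QRO) of [BDF+11]. Their theorem is asymptotic. Tracking the parameters through its proof gives, up to statistical terms,
$$\varepsilon\le \varepsilon_{\rm eu}+\varepsilon_{\rm hash}+O\big(q_sq\sqrt{\varepsilon_{\rm eu}}\big).$$
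For $q_s=2^{64}$ and $q=2^{128}$, this is vacuous unless $\varepsilon_{\rm eu}$ is below about $2^{-384}$. This leads to our question: *does TOO preserve concrete security against quantum adversaries as well as it does against classical ones?*

The obstacle is that the reduction must program the oracle at points containing signatures of the underlying scheme. We know that these points are hard to predict only because that scheme is hard to forge. A classical reduction can scan the list of queries for a predicted signature. A quantum reduction has no such list. The usual substitutes measure one query or monitor all of them, and both lose a factor that grows with $q$.

**Our Contributions.** Our main result (Theorem 1) is that TOO satisfies
$$\varepsilon\le(1+\delta)(\varepsilon_{\rm eu}+\varepsilon_{\rm hash})+\text{statistical terms}$$
in QRO. It suffices that the underlying scheme resists random-message attacks and that the chameleon hash resists second-preimage attacks on random targets.

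For constant $\delta$, the reductions run the forger once and make $O(q_s\sqrt q)$ additional calls to the verification algorithm. This is $O(q)$ when $q_s\le\sqrt q$, as in the example above. It is $O(q)$ for all $q_s$ if each message is signed a bounded number of times, or if the signer is derandomized.

The proof rests on a weighted programming lemma (Lemma 2). Let $W$ be the sum, over all queries, of the probability mass that later programming steps may put on the queried point. Classically, $W$ is the union bound on programming a point that was already queried. We show that quantumly
$$\sqrt{\Pr[\text{win in the real game}]}\le\sqrt{\Pr[\text{win in the programmed game}]}+\sqrt W .$$
The distinguishing advantage is at most $\sqrt W+2W$, and the coefficient of $\sqrt W$ is optimal (Proposition 4).

**Overview of Our Proof Techniques in QRO.** For the lemma we purify the oracle, so that programming swaps one cell with a fresh one. One component of the programmed state is then the real state, projected at each step onto "this cell is untouched". The squared errors of these projections add up. A potential function charges their sum to the queries.

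To apply the lemma, define the *spread* $v(\sigma)$ of a string $\sigma$ as the fraction of messages for which it is a valid signature. Signing a random message yields $\sigma$ with probability at most $v(\sigma)$. Hence $W\le q_sq\,\mathbb E[v(\hat\sigma)]$, where $\hat\sigma$ comes from measuring a random query.

Pairing $\hat\sigma$ with a random message forges with probability about $v(\hat\sigma)$, which would lose the factor $q_sq$. We instead search for the message with about $\sqrt{q_sq}$ Grover iterations. This recovers the whole factor, and it uses only the verification algorithm. The amplification saturates once $v(\sigma)$ exceeds about $1/(q_sq)$. But if the signer ever issues a signature with such a large spread, a second search forges from it directly.

**Related Works.** Grilo, Hövelmanns, Hülsing and Majenz [GHHM21] bound the advantage of detecting $R$ programming steps by $\frac32R\sqrt{qp}$, when each point has probability at most $p$. This bound is still in use, for example in [BM26]. Liao, Ge, Xue and Zhou [LGXZ25] improved the dependence on $R$ to $\sqrt R$. Our lemma recovers that rate, and we do not claim the rate as new. Entropy bounds of this kind do not give Theorem 1. They leave an additive term of order at least $q_sqp$, and making it smaller than $\varepsilon$ by searching for likely signatures takes time growing as $\varepsilon^{-1/2}$.

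For computationally unpredictable points, the semi-classical one-way-to-hiding theorem [AHU19] carries a factor of the query depth. Here it leads to a term of order $q\,\varepsilon_{\rm eu}$. The adaptive frameworks of Pan and Zeng [PZ24] and Jaeger [Jae25] also have losses that grow with the number of queries, as do the rewinding extractors of [KSS+20, GLX24]. One can avoid the issue by changing the scheme, either by salting the hash or by using a plain-model conversion [SPW07, HWZ07]. Each of these appends more than one opening to the signature. To our knowledge, no constant-loss quantum reduction for TOO itself was known.

Our lemma combines several known ideas. The purified oracle is due to Zhandry [Zha19], and [GHHM21] applied it to programming. The accumulation of projection errors is the argument behind the quantum union bounds of Sen [Sen12] and Gao [Gao15]. Arora et al. [ACC+23] showed that the probability that a fixed cell is touched is at most the total query probability on it. Lemma 3 is a weighted, adaptive form of that fact. Finally, it is a familiar feature of chameleon hashing that the underlying scheme needs no adaptive security [KR00]. For TOO, this is anticipated in a note in the source file of [ES15].

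## 2 Preliminary

A signature scheme $\Sigma=(G,S,V)$ consists of algorithms for key generation, signing and verification. We take $V$ to be deterministic and require that it always accepts honest signatures. The messages of $\Sigma$ include a finite set $\mathcal Y$ whose elements can be efficiently indexed. In particular, the uniform superposition over $\mathcal Y$ can be prepared.

**Definition (eu-rma).** In a *random-message attack*, the forger receives $pk$. Up to $q_s$ times, it may ask for a pair $(C_i,\sigma_i)$, where $C_i\in\mathcal Y$ is fresh and uniform and $\sigma_i\gets S(sk,C_i)$. It wins by producing a valid pair $(C,\sigma)$ with $C$ different from every $C_i$ it received.

**Definition (su-acma).** The forger receives $pk$ and obtains signatures on up to $q_s$ adaptively chosen classical messages. It wins by producing a valid message–signature pair that differs from every pair it obtained.

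An eu-rma forger is also an eu-acma forger with the same success probability.

**Chameleon hash functions.** A chameleon hash family $\mathcal H$ [KR00, CHKP12] has a generator $HG$ that outputs a function $h:\{0,1\}^k\times\mathcal R\to\mathcal Y$ and a trapdoor $td$. The set $\mathcal R$ carries an efficiently sampleable distribution. An algorithm $\mathsf{Inv}(td,m,C)$ samples $r$ with $h(m,r)=C$. Let $\Delta$ be the statistical distance between
$$(h,td,m,C,\mathsf{Inv}(td,m,C))\quad\text{and}\quad(h,td,m,h(m,r),r),$$
where $m$ and $C$ are uniform and $r\gets\mathcal R$. The uniformity and chameleon properties assumed in [ES15] make $\Delta$ negligible.

A *second-preimage finder with $q_s$ targets* receives $h$ and independent pairs $(m_i,r_i)$ for $i\le q_s$, with $m_i$ uniform and $r_i\gets\mathcal R$. It wins by producing $i$ and $(m,r)\neq(m_i,r_i)$ such that $h(m,r)=h(m_i,r_i)$. Such an algorithm also finds collisions with the same probability.

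**Quantum Random-Oracle Model.** Parties can apply $|x,y\rangle\mapsto|x,y\oplus\mathcal O(x)\rangle$ for a uniformly random $\mathcal O:\mathcal X\to\{0,1\}^k$, where $\mathcal X$ is finite. Query bounds are understood to hold in every execution. We use three standard facts.

* **F1** [Zha12]. An algorithm making $q$ queries has the same output distribution with a $2q$-wise independent function as with a random function. Our reductions simulate $\mathcal O$ in this way.
* **F2** [DFM20, a special case of measure-and-reprogram]. For a set $Z$ independent of $\mathcal O$, an algorithm making $q$ queries outputs $x$ with $\mathcal O(x)\in Z$ with probability at most $(2q+1)^2|Z|/2^k$.
* **F3** [BBHT98]. Suppose a test accepts a fraction $\beta$ of a finite set. For odd $\ell$, running $(\ell-1)/2$ Grover iterations finds an accepted element with probability $\sin^2(\ell\arcsin\sqrt\beta)$. Given $\beta_0$ and $\gamma\le1/2$, there is also an algorithm that uses $O(\beta_0^{-1/2}\log(1/\gamma))$ tests and succeeds with probability at least $1-\gamma$ whenever $\beta\ge\beta_0$.

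If $\beta\le\ell^{-2}$, then $\ell\sqrt\beta\le\ell\arcsin\sqrt\beta\le\pi/2$. Since $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$, we get
$$\sin^2(\ell\arcsin\sqrt\beta)\ \ge\ \tfrac25\,\ell^2\beta\qquad\text{for }\beta\le\ell^{-2}.\tag{1}$$

## 3 Getting SU from EU Tightly in QRO

Let $\Sigma'$ be the result of applying TOO to $\Sigma$ and $\mathcal H$. In the theorem, a *test* means one coherent evaluation of $V$ together with a constant number of lookups in a classical table of at most $q_s$ entries. Every query to a programmed oracle already needs such a lookup.

**Theorem 1.** *Let $\mathcal A$ be a quantum su-acma forger for $\Sigma'$ with success probability $\varepsilon$. Suppose it makes at most $q_h$ oracle queries and $q_s$ signing queries, and submits no message more than $t$ times, where $1\le t\le q_s$. Put $q=q_h+q_s+1$ and let $\delta\in(0,1]$.*

*Then there are eu-rma forgers $\mathcal B_1,\mathcal B_2$ for $\Sigma$, each using at most $q_s$ signatures, and a second-preimage finder $\mathcal B_3$ for $\mathcal H$ with $q_s$ targets, whose success probabilities satisfy*
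$$\varepsilon\le\Big(1+\frac\delta2\Big)\varepsilon_1+\frac\delta2\,\varepsilon_2+(1+\delta)\,\varepsilon_3+\eta,$$
*where*
$$\eta=2q_s\Delta+\frac{8q_sq^2}{2^k}+\frac{42\,t\,q_sq}{\delta^2|\mathcal Y|}.$$
*Each reduction simulates at most one execution of $\mathcal A$, without rewinding. In addition, $\mathcal B_1$ and $\mathcal B_2$ perform $O\big(\sqrt{t\,q_sq}\;\delta^{-1}\log(3/\delta)\big)$ tests.*

Taking $t=q_s$ places no restriction on the forger. The bound in the introduction follows with $\varepsilon_{\rm eu}=\max(\varepsilon_1,\varepsilon_2)$ and $\varepsilon_{\rm hash}=\varepsilon_3$.

### 3.1 The Transformation

We use the formulation of [ES15]. Oracle inputs are pairs, written $M\|\sigma$.

* **Key generation.** Sample $(pk,sk)\gets G$ and $(h,td)\gets HG$. The public key is $(pk,h)$ and the secret key is $(sk,td)$.
* **Signing $M$.** Draw $C\in\mathcal Y$ uniformly. Compute $\sigma\gets S(sk,C)$, then $m=\mathcal O(M\|\sigma)$, then $r\gets\mathsf{Inv}(td,m,C)$. Return $(\sigma,r)$.
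* **Verifying $(\sigma,r)$ on $M$.** Accept if $r\in\mathcal R$ and $V$ accepts $\sigma$ on the message $h(\mathcal O(M\|\sigma),r)$.

### 3.2 Main Technical Lemma: Programming a Quantum RO with Weights

Consider a quantum algorithm $\mathcal D$ whose running time is bounded but not necessarily polynomial.

> **Experiments $E$ and $E'$**
>
> 1. A random $\mathcal O$ is drawn. $\mathcal D$ receives a classical input that is independent of $\mathcal O$.
> 2. $\mathcal D$ makes quantum queries and classical *requests*, in an adaptively chosen order. A request describes a distribution $d$ on pairs $(x,s)$, where $x\in\mathcal X\cup\{\bot\}$ and $s$ is side information. The challenger samples $(x,s)\gets d$ and returns it.
> 3. In $E'$ only, whenever a request yields $x\ne\bot$, the value $\mathcal O(x)$ is replaced by a fresh uniform value.
> 4. $\mathcal D$ outputs a bit $b$.

The *history* $\tau$ consists of the input and all requests and answers so far. Write $\mu_d(x)$ for the probability that $d$ selects the point $x$.

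A *budget* is a family of functions $\Lambda_\tau:\mathcal X\to[0,\infty)$ with the following property. Whenever a request $d$ can extend $\tau$ to $\tau'$ in $E$,
$$\Lambda_{\tau'}(x)+\mu_d(x)\le\Lambda_\tau(x)\qquad\text{for all }x\in\mathcal X.\tag{2}$$
Thus $\Lambda_\tau(x)$ bounds the total mass that future requests put on $x$.

Run $E$ until just before the $j$th query and measure the input of that query. Let $x_j$ be the outcome and $\tau_j$ the history at that time. The *weight* of $\mathcal D$ is
$$W=\sum_j\mathbb E\big[\Lambda_{\tau_j}(x_j)\big].$$
An execution with no $j$th query contributes zero to the $j$th term. Each term refers to a separate run, in which no earlier query is disturbed.

**Lemma 2 (Weighted programming).** *For every $\mathcal D$ and every budget,*
$$\sqrt{\Pr_E[b=1]}\le\sqrt{\Pr_{E'}[b=1]}+\sqrt W\tag{3}$$
*and*
$$\Big|\Pr_E[b=1]-\Pr_{E'}[b=1]\Big|\le\sqrt W+2W.\tag{4}$$

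To prepare for the proof, we purify the experiments. Keep the outcome of each measurement of $\mathcal D$ in its workspace. Pad the execution so that query slots and request slots alternate in a fixed order. An idle query has input $\bot$ and acts as the identity. An idle request yields $\bot$ and leaves the budget unchanged.

The oracle is a register $F=\bigotimes_{x\in\mathcal X}F_x$. Each cell starts in $|\phi\rangle=2^{-k/2}\sum_y|y\rangle$, and a query on $x$ XORs $F_x$ into the answer register. The history is held in a register $T$, which initially contains the purified input. The algorithm uses $T$ only as a control in the computational basis. A request in $E$ is the isometry
$$A:\ |d\rangle|\tau\rangle_T\mapsto\sum_{x,s}\sqrt{d(x,s)}\;|d\rangle|\tau,(d,x,s)\rangle_T.$$

Define $N_x=I-|\phi\rangle\langle\phi|_{F_x}$ and $N_\bot=0$. Let $N$ be the projector that applies $N_x$, controlled on $x$ being the latest point recorded in $T$. Let $\psi_i$ be the state of $E$ just after request slot $i$, and set
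$$\Gamma=\sum_i\|N\psi_i\|^2.$$
The next lemma, proved in Appendix A, charges this sum to the queries.

**Lemma 3.** $\Gamma\le W$.

*Proof of Lemma 2.* To purify $E'$, give each request slot $i$ a fresh register $G_i$ in state $|\phi\rangle$. After applying $A$, swap $G_i$ with $F_x$, where $x$ is the sampled point, and do nothing if $x=\bot$. Measuring all cells of $F$ and all $G_i$ in the computational basis at the start would not change the output distribution. So this process is exactly $E'$.

Let $\psi$ and $\psi'$ be the final states of $E$ and $E'$, and define
$$a=\Big(\bigotimes_i\langle\phi|_{G_i}\Big)\psi'.$$
If $\Pi$ projects onto either value of the output bit, then
$$\|\Pi a\|\le\|\Pi\psi'\|.\tag{5}$$
The register $G_i$ is used only once, and
$$\langle\phi|_{G_i}\,\mathrm{SWAP}_{F_xG_i}\,|\phi\rangle_{G_i}=I-N_x.$$
Hence $a$ is the unnormalized vector obtained by running $E$ and applying $I-N$ after every request.

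Let $a_i$ be the vector in this process just before the $i$th projection, and put $e_i=\psi_i-a_i$. Just after the projection, the difference between the two processes is
$$\psi_i-(I-N)a_i=N\psi_i+(I-N)e_i.$$
The two terms are orthogonal, so the squared norm is $\|N\psi_i\|^2+\|e_i\|^2-\|Ne_i\|^2$. Between projections both processes undergo the same isometry, and $e_1=0$. Summing over $i$ gives
$$\|\psi-a\|^2+\sum_i\|Ne_i\|^2=\Gamma.\tag{6}$$
By (5) and (6), $\|\Pi\psi\|\le\|\Pi\psi'\|+\sqrt\Gamma$. With Lemma 3, this proves (3).

For (4), note that $a_i=\psi_i-e_i$, so (6) also gives
$$1-\|a\|^2=\sum_i\|Na_i\|^2\le2\sum_i\|N\psi_i\|^2+2\sum_i\|Ne_i\|^2\le4\Gamma.$$
The operator $J=2\Pi-I$ is Hermitian and unitary, and $\|\psi+a\|\le2$. Therefore
$$\begin{aligned}\|\Pi\psi\|^2-\|\Pi\psi'\|^2&\le\|\Pi\psi\|^2-\|\Pi a\|^2\\&=\tfrac12\operatorname{Re}\langle\psi-a|J|\psi+a\rangle+\tfrac12\big(1-\|a\|^2\big)\\&\le\sqrt\Gamma+2\Gamma.\end{aligned}$$
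Applying this to both values of the output bit proves (4). ∎

### 3.3 Proof of Theorem 1

**Brief Review of Classical Proof.** Write $M_i,C_i,\sigma_i,m_i,r_i$ for the values in the $i$th signing query. For the forgery $(M^*,(\sigma^*,r^*))$, put $m^*=\mathcal O(M^*\|\sigma^*)$ and $C^*=h(m^*,r^*)$.

If $C^*$ is new, then $(C^*,\sigma^*)$ is a forgery for $\Sigma$. If $C^*=C_i$, we expect a second preimage under $h$. The reduction for this second case has no trapdoor, so it chooses $(m_i,r_i)$ first and programs $\mathcal O(M_i\|\sigma_i)=m_i$. A classical forger can notice this only if the point was queried earlier. In that event the query list contained a signature on $C_i$ before $C_i$ was signed. This last step is the one we must replace.

**Proof in the quantum random-oracle model.** Let $\ell$ be the least odd integer with $\ell\ge\sqrt{10tq}/\delta$. Since $tq\ge2$ and $(\sqrt{10}+\sqrt2)^2<21$,
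$$10\,tq/\delta^2\le\ell^2\le21\,tq/\delta^2.\tag{7}$$
We may assume $\eta<1$. Then (7) gives
$$q_s/|\mathcal Y|\le1/(2\ell^2).\tag{8}$$

For a public key $pk$, define
$$v(\sigma)=\frac{|\{C\in\mathcal Y:\ V(pk,C,\sigma)\text{ accepts}\}|}{|\mathcal Y|}.$$
Call $\sigma$ *light* if $v(\sigma)\le\ell^{-2}$, and *heavy* otherwise. Put $\bar v(\sigma)=v(\sigma)$ for light $\sigma$ and $\bar v(\sigma)=0$ for heavy $\sigma$. These notions appear only in the analysis, and no reduction computes them. By correctness, for every key pair and uniform $C$,
$$\Pr[S(sk,C)=\sigma]\le v(\sigma).\tag{9}$$

Let $\mathsf{Hyd}_0$ be the real su-acma game. Every win falls under one of two cases.

**Case 1: some $\sigma_i$ is heavy, or $\mathcal A$ wins with $C^*$ different from all $C_i$.** Let $P_1$ be the probability of this event in $\mathsf{Hyd}_0$.

> **Construction of Forger $\mathcal B_1$**
>
> 1. Receive $pk$, sample $(h,td)$, and simulate $\mathsf{Hyd}_0$. Take each $(C_i,\sigma_i)$ from the challenger and compute $r_i$ with the trapdoor. Let $u\le q_s$ be the number of signing queries made.
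> 2. If $\mathcal A$ wins with $C^*\notin\{C_1,\dots,C_u\}$, output $(C^*,\sigma^*)$.
> 3. Otherwise, if $u\ge1$, search $\{1,\dots,u\}\times\mathcal Y$ for a pair $(i,C)$ such that $C\notin\{C_1,\dots,C_u\}$ and $V(pk,C,\sigma_i)$ accepts. Use F3 with $\beta_0=1/(2q_s\ell^2)$ and $\gamma=\delta/3$. Output $(C,\sigma_i)$.

The simulation is perfect. If some $\sigma_i$ is heavy, then by (8) the fraction of accepted pairs is at least
$$\frac1{q_s}\Big(\frac1{\ell^2}-\frac{q_s}{|\mathcal Y|}\Big)\ge\beta_0.$$
Hence $\varepsilon_1\ge(1-\delta/3)P_1$. For $\delta\le1$ this implies
$$P_1\le(1+\delta/2)\,\varepsilon_1.\tag{10}$$
The search uses $O(\ell\sqrt{q_s}\log(3/\delta))$ tests, as the theorem requires.

**Case 2: every $\sigma_i$ is light, and $\mathcal A$ wins with $C^*=C_i$ for some $i$.** Call this event $\mathsf{EVT}$. We follow it through three hybrids and write $p_j=\Pr[\mathsf{EVT}:\mathsf{Hyd}_j]$. In each hybrid, the forgery is checked against the final oracle.

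*First hybrid.* In $\mathsf{Hyd}_1$, whenever $\sigma_i$ is light, the signer replaces $\mathcal O(M_i\|\sigma_i)$ by a fresh uniform value before reading it.

To apply Lemma 2, let $\mathcal D$ take all the keys as input and run $\mathcal A$. On a signing query $M$, it requests the following distribution:

* Draw a uniform $C$ and $\sigma\gets S(sk,C)$, and set $s=(M,C,\sigma)$.
* Set $x=M\|\sigma$ if $\sigma$ is light, and $x=\bot$ otherwise.

It then queries the oracle at $M\|\sigma$ and completes the signature using $td$. At the end it makes one more query to check the forgery, and outputs 1 exactly when $\mathsf{EVT}$ holds. This algorithm makes at most $q$ queries, and its experiments $E$ and $E'$ are $\mathsf{Hyd}_0$ and $\mathsf{Hyd}_1$.

Let $n_\tau(M)\le t$ count the signing queries on $M$ recorded in $\tau$. By (9),
$$\Lambda_\tau(M\|\sigma)=(t-n_\tau(M))\,\bar v(\sigma)$$
satisfies (2). Lemma 2 gives $\sqrt{p_0}\le\sqrt{p_1}+\sqrt W$, and so
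$$p_0\le(1+\delta)p_1+(1+1/\delta)W\le(1+\delta)p_1+2W/\delta.\tag{11}$$
We bound $W$ using a second forger.

> **Construction of Forger $\mathcal B_2$**
>
> 1. Choose $j\in\{1,\dots,q\}$ uniformly. Simulate $\mathsf{Hyd}_0$ as $\mathcal B_1$ does, stopping just before the $j$th oracle query. Queries by the signer and the final verifier are counted. Abort if there is no $j$th query.
> 2. Measure the input of that query, obtaining $\hat M\|\hat\sigma$.
> 3. Run $(\ell-1)/2$ Grover iterations over $\mathcal Y$. Accept $C$ if $V(pk,C,\hat\sigma)$ accepts and $C$ is not among the messages received so far.
> 4. Measure $C$ and output $(C,\hat\sigma)$.

Set $\bar v(\hat\sigma)=0$ if $\mathcal B_2$ aborts. Steps 1 and 2 perform exactly the measurement that defines $W$, so
$$W\le tq\;\mathbb E[\bar v(\hat\sigma)].$$
The fraction $\beta$ of accepted messages satisfies $v(\hat\sigma)-q_s/|\mathcal Y|\le\beta\le v(\hat\sigma)$. For light $\hat\sigma$ we may therefore apply (1). In every other case, $\bar v(\hat\sigma)-q_s/|\mathcal Y|$ is negative. Averaging gives
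$$\varepsilon_2\ge\frac25\,\ell^2\Big(\mathbb E[\bar v(\hat\sigma)]-\frac{q_s}{|\mathcal Y|}\Big).$$
Combining the last two inequalities with (7),
$$W\le\frac{\delta^2}4\,\varepsilon_2+\frac{t\,q_sq}{|\mathcal Y|}.\tag{12}$$

*Second hybrid.* In $\mathsf{Hyd}_2$, the signer programs the oracle at every signing query. The games $\mathsf{Hyd}_1$ and $\mathsf{Hyd}_2$ coincide until a heavy $\sigma_i$ is sampled. That is a classical event, and after it $\mathsf{EVT}$ cannot hold. Hence $p_2=p_1$.

*Third hybrid.* In $\mathsf{Hyd}_2$, the values $m_i$ and $C_i$ are fresh and uniform, and $r_i\gets\mathsf{Inv}(td,m_i,C_i)$. All $q_s$ triples $(m_i,C_i,r_i)$ can therefore be sampled in advance. In $\mathsf{Hyd}_3$ we instead draw $m_i$ uniformly, draw $r_i\gets\mathcal R$, and set $C_i=h(m_i,r_i)$. In both games the triples are independent given $(h,td)$, so
$$p_2\le p_3+q_s\Delta.\tag{13}$$
The trapdoor is no longer used.

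> **Construction of Second-Preimage Finder $\mathcal B_3$**
>
> 1. Receive $h$ and the targets $(m_i,r_i)$. Sample $(pk,sk)$.
> 2. Simulate $\mathsf{Hyd}_3$ with these targets, keeping the programmed values in a table.
> 3. If $\mathcal A$ wins and $C^*=C_i$ for some answered query $i$, output $(i,m^*,r^*)$.

When $\mathsf{EVT}$ holds, $\mathcal B_3$ succeeds unless $(m^*,r^*)=(m_i,r_i)$. Suppose this equality holds. Since the forgery is fresh, the point $x^*=M^*\|\sigma^*$ differs from $M_i\|\sigma_i$. There are two possibilities.

* The point $x^*$ was programmed. Then $m_i=m^*=m_j$ for some $j\ne i$. This has probability at most $q_s^2/2^{k+1}$.
* The point $x^*$ was never programmed. Then the initial oracle $\mathcal O_0$ maps it into $\{m_1,\dots,m_{q_s}\}$, a set independent of $\mathcal O_0$. The game can be run up to the output of $\mathcal A$ with $q_h$ queries to $\mathcal O_0$: on programmed inputs, direct the answer of $\mathcal O_0$ into an ancilla in state $|\phi\rangle$, where it has no effect. By F2, this possibility has probability at most $q_s(2q_h+1)^2/2^k$.

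Since $(2q_h+1)^2+q_s/2\le4q^2$, we obtain
$$p_3\le\varepsilon_3+4q_sq^2/2^k.\tag{14}$$

Finally, $\varepsilon\le P_1+p_0$. Substituting (10)–(14) and $p_1=p_2$ gives
$$\varepsilon\le\Big(1+\frac\delta2\Big)\varepsilon_1+\frac\delta2\varepsilon_2+(1+\delta)\Big(\varepsilon_3+q_s\Delta+\frac{4q_sq^2}{2^k}\Big)+\frac{2t\,q_sq}{\delta|\mathcal Y|}.$$
The statistical terms sum to at most $\eta$, which proves Theorem 1. ∎

## 4 Discussion

**Obtaining a quantum-safe su-acma scheme.** Eaton and Song instantiate TOO with the bonsai-tree signature and the lattice chameleon hash of [CHKP12]. Theorem 1 applies to their construction without any change to its keys or signatures. The conversion now contributes a factor $1+\delta$ and the term $\eta$. The loss in the reduction for the bonsai-tree scheme itself remains.

**Linear overhead for all parameters.** Suppose the signer derives its coins by applying a pseudorandom function to $M$. The function need only withstand quantum distinguishers making classical queries. Once it is replaced by a random function, new messages receive independent coins and repeated messages receive repeated answers. Storing the answers turns any forger into a forger for $\Sigma'$ with $t=1$.

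Theorem 1 therefore holds for the derandomized signer with one added pseudorandomness term. For constant $\delta$, the number of tests is $O(\sqrt{q_sq})=O(q)$. Verification and signature length are unchanged.

**Other uses of the lemma.** Two choices of budget give bounds that may be useful elsewhere.

1. In the witness-search setting of [ES15], an algorithm makes $q$ queries, and then the oracle is programmed at $x\|w$ for a hidden witness $w$. Before this step, give budget 1 to inputs ending in $w$ and 0 to all others. Afterwards, use budget 0. If measuring a random query finds $w$ with probability $\varepsilon_w$, then $W=q\varepsilon_w$. The advantage is at most $\sqrt{q\varepsilon_w}+2q\varepsilon_w$, compared with $O(q\sqrt{\varepsilon_w})$ in [ES15].

2. Suppose each programmed point is $M\|z$, where the adversary picks $M$ and every value of $z$ has probability at most $p$. This is the situation in salted hash-and-sign and Fiat–Shamir signatures. If each $M$ is used at most $t$ times, the budget $(t-n_\tau(M))p$ gives $W\le tqp$ for $q$ queries in total. Hence
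$$\Pr_E[b=1]\le2\Pr_{E'}[b=1]+2tqp,$$
regardless of how many different messages are programmed.

**Future directions.** For the randomized signer, the $O(\sqrt{t\,q_sq})$ tests can exceed $q$ when $tq_s>q$. We do not know whether constant loss and linear overhead can be achieved together in that range. Our theorem also treats signing queries as classical, and it says nothing about the superposition signing queries of [BZ13].

## A Proof of Lemma 3

Set $\Lambda_\tau=0$ for histories that cannot occur in $E$, and consider the positive semidefinite operator
$$\Phi=\sum_\tau\sum_{x\in\mathcal X}\Lambda_\tau(x)\,|\tau\rangle\langle\tau|_T\otimes N_x.$$
We track its expectation during $E$. It starts at zero, since every cell is in state $|\phi\rangle$.

*Local steps.* These act on the workspace, controlled by $T$, and do not touch $F$. They preserve the expectation of $\Phi$.

*Queries.* A query has the form $U=\sum_x|x\rangle\langle x|\otimes U_x$. Here $U_\bot=I$, and $U_x$ acts only on the answer register and $F_x$. Thus $U_x$ commutes with $N_{x'}$ for $x'\ne x$. Also $U_x^\dagger N_xU_x-N_x\preceq I$. It follows that
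$$\begin{aligned}U^\dagger\Phi U-\Phi&=\sum_{\tau,\,x\in\mathcal X}\Lambda_\tau(x)\,|\tau\rangle\langle\tau|\otimes|x\rangle\langle x|\otimes\big(U_x^\dagger N_xU_x-N_x\big)\\&\preceq\sum_{\tau,\,x\in\mathcal X}\Lambda_\tau(x)\,|\tau\rangle\langle\tau|\otimes|x\rangle\langle x|\otimes I.\end{aligned}$$
The expectation of the last operator is the expected budget of the input that a measurement in this slot would return. Whether the slot is idle, and otherwise which query it holds, is classical information recorded in the workspace. Summing over the slots and grouping by query number therefore gives exactly $W$. So the queries together increase the expectation of $\Phi$ by at most $W$.

*Requests.* The operators $\Phi$ and $N$ are block diagonal in the history, and the new history records $d$ and $\tau$. Hence
$$A^\dagger(\Phi+N)A=\sum_{d,\tau}|d,\tau\rangle\langle d,\tau|\otimes\sum_{x\in\mathcal X}\Big(\mathbb E_{\tau'}[\Lambda_{\tau'}(x)]+\mu_d(x)\Big)N_x,$$
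where $\tau'$ extends $\tau$ by $d$ and a sample from $d$. By (2), this operator is at most $\Phi$ on every block $(d,\tau)$ that occurs in $E$. Request slot $i$ therefore decreases the expectation of $\Phi$ by at least $\langle\psi_i|N|\psi_i\rangle=\|N\psi_i\|^2$.

Adding up all the steps gives $0\le\langle\psi|\Phi|\psi\rangle\le W-\Gamma$. ∎

## B A Matching Attack

The following attack adapts the superposed checksum of [GHHM21] to any number of programming steps.

**Proposition 4.** *Let $q\ge1$, $1\le R<K$ and $|\mathcal X|=Kq$. There is an algorithm that makes $q$ queries, then $R$ requests for uniform points, then $q$ more queries, and that has weight $W=Rq/|\mathcal X|$ and satisfies*
$$\Pr_E[b=1]-\Pr_{E'}[b=1]\ge\sqrt W\,(1-3W/2).$$

*Proof.* After $i$ requests, use the constant budget $(R-i)/|\mathcal X|$. Only the first $q$ queries contribute, so $W=R/K$.

Partition $\mathcal X$ into $K$ blocks of size $q$, and prepare the uniform superposition over the block indices. With $q$ queries, apply to each block the sign given by the parity of the first bits of its oracle values. Make the $R$ requests, and then apply the signs again using the current oracle.

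Condition on the sampled points, and let $f$ be the fraction of blocks that contain at least one of them. Then $1/K\le f\le W<1$. Let $|u_1\rangle$ be the uniform superposition over these blocks, and $|u_0\rangle$ the uniform superposition over the others. The algorithm measures the projector onto $(|u_0\rangle+|u_1\rangle)/\sqrt2$ and outputs 1 if the projection succeeds.

In $E$ the signs cancel, so it outputs 1 with probability
$$\tfrac12\big(\sqrt{1-f}+\sqrt f\big)^2=\tfrac12+\sqrt{f(1-f)}.$$
In $E'$ the selected blocks carry independent uniform signs, so the probability is $\frac12(1-f+1/K)\le\frac12$.

Since $f\le W$, we have $\sqrt{f(1-f)}\ge f\sqrt{(1-W)/W}$. Moreover $\mathbb E[f]=1-(1-1/K)^R\ge W-W^2/2$. The advantage is therefore at least
$$\sqrt W\,(1-W/2)\sqrt{1-W}\ \ge\ \sqrt W\,(1-3W/2).\qquad∎$$
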